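# Even Cycles in Algebraic Graphs over Finite Fields

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $G$ be a graph on $n$ vertices with no cycle of length $2k$. By the theorem of Bondy and Simonovits [5], its number of edges satisfies
$$e(G)=O(n^{1+1/k}).\tag{0.1}$$
A count of paths explains the exponent. If every vertex has degree $D$, about $D^k$ paths of length $k$ leave each vertex, and many of them must collide once $D^k$ is much larger than $n$. For $k=2$, the points and lines of a projective plane show that (0.1) is sharp. Generalized polygons, or Wenger's graphs [26], do the same for $k=3$ and $5$. No other case is known. These examples are *algebraic*: their vertices and edges are the $\mathbb F_q$-points of constructible sets of bounded complexity. For $k=4$ the truth lies between $n^{6/5}$ and $n^{5/4}$. Verstraëte [24] conjectures that it is $o(n^{5/4})$, while Lazebnik and Wang [19, Problem 1] ask whether $n^{5/4}$ is attained by a triangular system of three equations.

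We prove that for every even $k\ge4$, an algebraic graph with no $2k$-cycle has $O(n^{1+1/k-\delta})$ edges, unless two of its vertices have $\gg n^{1/k}$ common neighbors. The characteristic is arbitrary, and cycles of all other lengths are allowed. The exception cannot arise in a large graph without $4$-cycles, and for general graphs, forbidding $4$-cycles as well changes the extremal number only by a constant factor [17]. The exception can also be dropped if the graph remains free of $2k$-cycles over $\overline{\mathbb F}_q$. For odd $k\ge7$ the same statements hold when cycles of length $2k-2$ are forbidden too. For equations of bounded degree, the question of Lazebnik and Wang has a negative answer in large characteristic, and also in every characteristic if distinct vertices have distinct neighborhoods.

The proof studies the limiting distribution of eigenvalues as the field grows. Its moments count the top-dimensional components of varieties of closed walks. Any unexpected component can be assembled into a $2k$-cycle, so the first $2k$ moments are those of the semicircle law. At the extremal density this forces the limit to be supported on the zeros of a Chebyshev polynomial, with unequal masses at conjugate zeros. We show by $\ell$-adic methods that this is impossible: a finitely supported limit is always Galois invariant.

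These results concern algebraic graphs only and do not prove Verstraëte's conjecture in general. We have not been able to remove the hypothesis on common neighbors altogether, nor, for odd $k$, the one on $(2k-2)$-cycles.

Section 1 treats closed walks and computes the limiting measure. Section 2 shows that convolution of sheaves preserves purity, up to terms that factor through smaller varieties. Section 3 proves that those terms give matrices of small rank, and deduces the Galois invariance. Section 4 combines these results.

The final contradiction resembles that of Feit and Higman [9]. Their theorem, like its extension to small excess [3], concerns regular graphs with no short cycles whose order is at or extremely near the Moore bound. Here short cycles may be plentiful, and the eigenvalues are at first known only approximately. Obstructions of a different kind, to hypersurface constructions for complete bipartite graphs, appear in [4]. The algebraic graphs of [25] have $\gg n^{5/4}$ edges and no three internally disjoint $4$-paths with the same ends, so the $8$-cycle cannot be replaced by that configuration. Computing a few moments by counting components is a technique from monodromy theory [18], [15]. The algebra of kernels is that of Kontsevich [16], and discarding negligible terms in a convolution follows Gabber–Loeser [11] and Lusztig [21].

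## §1. Closed Walks on Incidence Varieties

In this section we show that an algebraic graph of extremal density either contains the forbidden cycles or has an explicit limiting spectrum.

**(1.1)** A constructible set over $\mathbb F_q$ has *complexity* $\le\kappa$ if it is defined by a Boolean combination of at most $\kappa$ equations of degree $\le\kappa$ in at most $\kappa$ variables. "Bounded" means bounded in terms of $\kappa$ and $k$. We write $Q=q^r$. Unless otherwise stated, limits are taken as $r\to\infty$ with $r\equiv1\pmod N$, where $N$ is sufficiently divisible.

A point is *regular* if its coordinates lie in a perfect field $\mathbb K$ in which $\mathbb F_q$ is algebraically closed. For tuples $a,b$ from $\mathbb K$, let $\dim(a/b)$ be the transcendence degree of $\mathbb F_q(a,b)$ over $\mathbb F_q(b)$, and let $\dim a=\dim(a/\emptyset)$.

If $L$ is the algebraic closure of $\mathbb F_q(b)$ in $\mathbb K$, then $\mathbb K/L$ is a regular extension. We may therefore enlarge $\mathbb K$ to the perfect closure of the fraction field of $\mathbb K\otimes_L\mathbb K$. This gives every tuple $a$ a *copy over $b$*: a tuple satisfying the same equations over $\mathbb F_q(b)$, and algebraically independent of the old field over $b$.

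*Lemma* **(1.2)** *Let $W$ be constructible of bounded complexity and $\pi$ a coordinate projection. There are boundedly many disjoint, geometrically irreducible, locally closed $W_i\subset W$ of bounded complexity, and an integer $N$, such that the $W_i$ contain all regular points of $W$ and all its $\mathbb F_{q^r}$-points with $(r,N)=1$. For each $i$, the geometric fibres of $\pi|W_i$ are disjoint unions of irreducible varieties of one fixed dimension.*

**Proof.** We use induction on the dimension, and may assume that $W$ is locally closed and irreducible. If it is geometrically irreducible, a dense open subset has fibres as required, and we pass to its complement. Otherwise Frobenius permutes its $s>1$ geometric components cyclically. Regular points, and $\mathbb F_{q^r}$-points with $(r,s)=1$, then lie on all the components, and we pass to their intersection. Sets of bounded complexity form finitely many families of finite type over $\mathbb Z$, so noetherian induction on the parameters bounds the complexity at each step. ∎

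By the Lang–Weil estimate, $|W(\mathbb F_Q)|\asymp Q^w$, where $w$ is the largest dimension of a regular point of $W$.

**(1.3)** Fix $k\ge2$ and $e\ge1$, and put $d=ke$. An *incidence variety* consists of geometrically irreducible quasi-projective varieties $X,Y$ of dimension $d$ and a geometrically irreducible locally closed $Z\subset X\times Y$, all of whose fibres over $X$ and $Y$ are geometrically irreducible of dimension $e$. We view it as a bipartite graph on $X\sqcup Y$. Over $\mathbb F_Q$ all degrees are $(1+o(1))Q^e$.

Walks are understood to be regular points, except when we count them over $\mathbb F_Q$. A walk of length $i$ has dimension at most $d+ie$, and is *generic* if equality holds. Subwalks of generic walks are generic. A closed walk is *essential* if it cannot be reduced to a point by deleting backtracks. It is *good* if none of its vertices is algebraic over another. We say that $Z$ has *twins* if there is a walk $(u,v,u')$ with $u\ne u'$ and $\dim(v/u,u')=e$.

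Let $t_i$ be the largest dimension of a closed walk of length $2i$. Then $t_0=d$ and $t_1=d+e$. The trace of the $2i$-th power of the adjacency matrix over $\mathbb F_Q$ has order $Q^{t_i}$, so $t_i$ is convex in $i$ by Cauchy–Schwarz. For a walk $p$, let $\rho(p)$ be its dimension over its two ends.

The second part of the next lemma is a dimension-theoretic form of an inequality of Janzer [14].

*Lemma* **(1.4)** *(a) A walk $p$ of length $i$ satisfies $\dim p+\rho(p)\le t_i$.*

*(b) A closed walk $w$ of length $2i$ which is not good satisfies $2\dim w\le t_{i-1}+t_i+e$.*

**Proof.** For (a), join $p$ to a copy of itself over its ends. For (b), number the vertices modulo $2i$ so that $v_1$ is algebraic over $v_{-b}$, with $0\le b<i$. Put $p=(v_1,\dots,v_i)$ and $p'=(v_i,\dots,v_{2i})$. Both ends of $p$ are algebraic over $p'$, so
$$\dim w\le\dim p'+\rho(p),\qquad \dim w\le\dim(v_0,p)+\rho(p')\le\dim p+e+\rho(p').$$
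Add these and apply (a). ∎

*Proposition* **(1.5)** *If $Z$ has no twins, one of the following holds.*

*(i) There is a good closed walk of length $2k$.*

*(ii) $k$ is odd, and there is a good closed walk of length $2k-2$.*

*(iii) For $i\le k$, every essential closed walk of length $2i$ has dimension less than $d+ie$.*

**Proof.** If $t_k>t_{k-1}+e$, a closed $2k$-walk of dimension $t_k$ is good by (1.4). By convexity we may therefore assume that $t_i=d+ie$ for $i\le k$. By (1.4)(a), a generic walk of length at most $k$ is then algebraic over its ends.

Suppose that (iii) fails. Choose an essential closed walk $w=(v_m)$ of length $2j$ and dimension $d+je$, with $j$ minimal. Then $2\le j\le k$. The walk has no backtrack, even cyclically, since deleting one costs at most $e$ in dimension.

A non-backtracking walk $p$ of length $j-1$ with $\dim p+\rho(p)=t_{j-1}$ is generic. Indeed, if $\rho(p)>0$, then $p$ and its copy over its ends are distinct, and form an essential closed walk contradicting minimality.

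*The walk $w$ is good.* Otherwise every inequality in the proof of (1.4)(b) is an equality. Hence $p$ is generic, and so is $(v_0,p)$. The pair $(v_0,v_j)$ thus has dimension $d+je$, which makes $p'$ generic. Since $v_0$ is adjacent to $v_1$, and $v_1$ is algebraic over $v_{-b}$,
$$d+be=\dim(v_{-b},v_0)\le d+e.$$
If $b=0$, the edge $(v_0,v_1)$ is not generic. If $b=1$, the walk $(v_{-1},v_0,v_1)$ gives twins. Both are impossible.

This settles the case $j=k$, so assume $j<k$. If $w$ is divided into two arcs $p,p'$, then
$$2\dim w\le(\dim p+\rho(p))+(\dim p'+\rho(p')).$$
For arcs of lengths $j-1$ and $j+1$, this forces equality in (1.4)(a). So every arc of length at most $j-1$ is generic. For two arcs of length $j$, it shows that $f_m=\rho(v_m,\dots,v_{m+j})$ depends only on $m$ modulo $j$, and that
$$\dim(v_m,\dots,v_{m+j})=d+je-f_m.$$

Call an arc $P$ of length $i$, where $1\le i\le j-1$, *free* if no other vertex of $w$ is algebraic over it. Every other vertex is joined to an end of $P$ by an arc outside $P$ of length at most $j-1$, and such an arc is algebraic over its ends. Hence $P$ is free as soon as the two vertices next to it are not algebraic over it. This is always so if $i\le j-2$. The arc $(v_m,\dots,v_{m+j-1})$ is free if $f_{m-1},f_m<e$.

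Suppose that a good closed walk with generic vertices contains a free arc $P$, of length $i$, of some copy of $w$. Copy the latter over $P$, and replace $P$ by the complementary arc of the new copy. No new vertex is algebraic over the old walk. As all vertices have dimension $d$, the result is good. Its length has grown by $2(j-i)$, and it contains an arc of length at least $j+1$ of a copy of $w$, so the operation can be repeated.

If $j=2$, goodness gives $d<\dim(v_m,v_{m+2})=d+2e-2f_m$. Every edge is therefore free, and we obtain all even lengths from $4$ on. If $j\ge3$ we can add $4$ to the length, and if $j\ge4$ we can also add $6$. For even $j\ge4$ this gives (i) unless $k=j+1$, in which case $w$ itself gives (ii).

For odd $j$ it remains to reach length $2j+2$. As $f$ has odd period, we may assume that $f_0,f_1$ are both zero or both positive. In the first case there is a free arc of length $j-1$. In the second, no interior vertex of $(v_0,\dots,v_j)$ is algebraic over $(v_0,v_j)$, for it would divide the arc into two arcs algebraic over their ends and force $f_0=0$. The same holds for $(v_1,\dots,v_{j+1})$. Copy $w$ over $(v_0,v_j)$ and then over $(v_1,v_{j+1})$. The two copied arcs, with the edges $v_0v_1$ and $v_jv_{j+1}$, form a good closed walk of length $2j+2$. Adding multiples of $4$ to $2j$ or $2j+2$ gives (i). ∎

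Let $B_r$ be the incidence matrix of $Z(\mathbb F_Q)\subset X(\mathbb F_Q)\times Y(\mathbb F_Q)$. Let $\mu_r$ be the probability measure counting the eigenvalues of $Q^{-e}B_rB_r^{\,t}$.

*Proposition* **(1.6)** *In case (iii), $\mu_r$ converges weakly to a finitely supported measure $\nu$. Its support contains $4\cos^2(\pi/(k+1))$, and each nonzero point $t$ of the support has mass $(4-t)/(k+1)$.*

**Proof.** Let $\lambda$ run over the $n=(2+o(1))Q^d$ eigenvalues of the bipartite adjacency matrix, divided by $Q^{e/2}$. Each vertex is the origin of $(c_i+o(1))Q^{ie}$ inessential closed walks of length $2i$, where $c_i$ is the Catalan number. By (iii), the moments of $\lambda$ of order at most $2k$ converge to those of the semicircle law $\sigma$ on $[-2,2]$.

The monic polynomial $U_k$ with $U_k(2\cos\phi)=\sin((k+1)\phi)/\sin\phi$ has norm one in $L^2(\sigma)$. Hence
$$\sum_\lambda U_k(\lambda)^2=(2+o(1))Q^d.$$
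The two extreme eigenvalues are $\pm(1+o(1))Q^{e/2}$. Since $d=ke$, they already contribute $(2+o(1))Q^d$. The others therefore contribute $o(n)$, and so concentrate at the zeros $\theta_i=2\cos(i\pi/(k+1))$, $1\le i\le k$.

If $\deg P<k$ and $\theta$ is the zero nearest to $\lambda$, then $P(\lambda)-P(\theta)=O(|U_k(\lambda)|)$. The extreme eigenvalues contribute $o(n)$ to $\sum P(\lambda)$. Any limiting masses $m_i$ thus satisfy $\sum m_iP(\theta_i)=\int P\,d\sigma$ whenever $\deg P<k$. They are the Gauss quadrature weights
$$m_i=\frac{4-\theta_i^2}{2(k+1)}.$$
Now push forward by $\lambda\mapsto\lambda^2$. ∎

## §2. Convolution of Kernels

Throughout this section $X$ and $Y$ are projective varieties over a finite field.

**(2.1)** Complexes have $\overline{\mathbb Q}_\ell$-coefficients, and are mixed and defined over a finite field, unless we say otherwise. Functors are derived, $\mathbb D$ is Verdier duality, and $\mathbb D_{/S}$ is duality relative to $S$. We fix a half Tate twist. The *constituents* of a complex are the simple subquotients of its perverse cohomology. We use the theory of weights [1], [8], and the following facts on universal local acyclicity (ULA).

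(A) A complex on an $S$-scheme of finite type is ULA over a dense open subset of $S$ [7, Th. finitude, 2.13].

(B) Let $M$ be ULA over $S$. Then $\mathbb D_{/S}M$ commutes with base change, $-\boxtimes_SM$ commutes with direct images, and $\mathbb D_{/S}L\boxtimes_SM\cong\mathcal Hom(p_1^*L,p_2^!M)$ for every $L$ [20, Props. 2.2, 2.5], [13, Prop. 3.4].

(C) With finite coefficients, a constructible complex on the generic fibre over a valuation ring with algebraically closed fraction field has a ULA extension. A ULA complex over a filtered union of rings descends to a ULA complex over one of them [13, Thm. 4.1, Prop. 3.7].

**(2.2)** For $A$ on $X\times S$ and $B$ on $S\times Y$, put $A\circ B=p_!(A\otimes B)$, where $p:X\times S\times Y\to X\times Y$ is the projection and pullbacks are understood. If $S$ has pure dimension $c$, put
$$A*B=(A\circ B)[-c](-c/2).$$
Let $\mathcal N_c$ be the smallest triangulated category of complexes on $(X\times Y)_{\overline{\mathbb F}_q}$ which is closed under direct summands and contains every $A\circ B$ with $\dim S\le c$. Set $\mathcal N_{-1}=0$. By associativity, composing an object of $\mathcal N_c$ with any kernel gives an object of $\mathcal N_c$.

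Choose models of $A,B$ over the ring of integers $\mathcal O$ of a finite extension of $\mathbb Q_\ell$. Their *reductions* are taken modulo its maximal ideal.

*Lemma* **(2.3)** *Let $S$ be irreducible and quasi-projective of dimension $c$. Over a finite extension there are a smooth alteration $S'\to S$ and a dense affine open $S^\circ\subset S'$ such that, for $P=A\otimes B$ on $X\times S^\circ\times Y$, the cone of $p_!P\to p_*P$ lies in $\mathcal N_{c-1}$.*

**Proof.** Take a projective closure of $S$. A valuation ring of the algebraic closure of its function field is the union of the local rings at its centers on the alterations of this closure. Apply (C) to each such ring. The space of valuation rings is quasi-compact. Hence some alteration is covered by finitely many open sets carrying ULA complexes which agree generically with the reductions of $A$ and $B$.

By de Jong's theorem [6] we may assume that this alteration $\bar S$ is smooth and projective, and that the agreement holds on the complement $S^\circ$ of a strict normal crossings divisor, with $S^\circ$ lying over $S$. Adding a general very ample divisor to the boundary makes $S^\circ$ affine.

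Let $j$ be the inclusion of $S^\circ$. Partition the boundary into locally closed pieces $E$. We arrange that each $E$ is given by $z_1=\dots=z_s=0$ in an open set where the ULA extensions exist and the boundary is $z_1\cdots z_s=0$. The cone is an iterated extension of the complexes $p_!((j_*P)|_E)$.

Put
$$E_a=\{z_1=\dots=z_a=0,\ z_{a+1}\cdots z_s\ne0\}.$$
Consider two functors from complexes over $E_{a-1}$ to complexes over $E_a$. The first, $\partial_a$, is direct image followed by restriction. The second, $\psi_a$, is tame nearby cycles for $z_a$. It preserves mixed complexes [8, 6.1.13], and a generator of tame inertia gives a distinguished triangle $\partial_aL\to\psi_aL\to\psi_aL$. Write $\partial=\partial_s\cdots\partial_1$ and $\psi=\psi_s\cdots\psi_1$. There are natural maps
$$(j_*P)|_E\to\partial P,\qquad \psi A\otimes\psi B\to\psi P.$$

Both are defined over $\mathcal O$, so we can check that they are isomorphisms after reduction. Then $A$, $B$ and $P$ have ULA extensions. By (B), the first map is the tensor product of the extension of $P$ with the corresponding map for the constant sheaf on $\bar S$. That map is an isomorphism because the boundary has normal crossings. Each $\psi_a$ simply restricts a ULA extension to $E_a$, so the second map is an isomorphism too.

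The triangles now put $(j_*P)|_E$ in the triangulated category generated by $\psi A\otimes\psi B$. Since $\dim E<c$, the lemma follows. ∎

*Proposition* **(2.4)** *(a) The geometric constituents of an object of $\mathcal N_c$ lie in $\mathcal N_c$.*

*(b) If $S$ has pure dimension $c$ and $A,B$ are perverse and pure of weight $0$, all constituents of $A*B$ outside $\mathrm{Gr}^W_0\,{}^pH^0(A*B)$ lie in $\mathcal N_{c-1}$.*

**Proof.** Assume (a) for $c-1$. We first prove (b). Shrinking $S$ changes $A*B$ by an object of $\mathcal N_{c-1}$. We may thus assume that $S$ is smooth, irreducible and affine, and that $A,B$ are ULA over it. Take $S^\circ\subset S'$ as in (2.3). By the trace map, $A*B$ is a direct summand of the convolution formed over $S'$. It therefore suffices to treat $p_!P$, where now
$$P=(A\otimes B)[-c](-c/2)\quad\text{on }X\times S^\circ\times Y.$$

This complex has weights $\le0$. The map $S^\circ\to S\times S$ is a regular immersion of codimension $2c$ followed by a smooth map of relative dimension $c$, so $P\in{}^pD^{\ge0}$. By (B), $\mathbb DP$ is given by the same formula with $\mathbb DA,\mathbb DB$ in place of $A,B$. Hence $P$ is perverse and pure of weight $0$.

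As $p$ is affine, $p_!P$ lies in ${}^pD^{\ge0}$ and has weights $\le0$, while $p_*P$ lies in ${}^pD^{\le0}$ and has weights $\ge0$. By (2.3) and induction, the kernel and cokernel of ${}^pH^i(p_!P)\to{}^pH^i(p_*P)$ have constituents in $\mathcal N_{c-1}$. The image vanishes for $i\ne0$ and is pure of weight $0$ for $i=0$. This proves (b).

It is enough to check (a) on generators. By dévissage and induction we may take these to be as in (b). Then $\mathrm{Gr}^W_0\,{}^pH^0(A*B)$ lies in $\mathcal N_c$, since $A*B$ and its other graded pieces do. It is geometrically semisimple [1, 5.3.8], so its constituents lie in $\mathcal N_c$ as well. ∎

## §3. Ranks and Galois Symmetry

Until (3.5), $X$ and $Y$ are projective and geometrically irreducible of dimension $d\ge1$ over $\mathbb F_q$. Objects of $\mathcal N_{d-1}$ are called *negligible*. We write $F$ for the $Q$-power Frobenius, and let $r$ run over all positive integers.

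**(3.1)** Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$. For $M$ on $X\times Y$ over $\mathbb F_q$, let $[M]$ be the matrix
$$[M]_{x,y}=(-1)^dQ^{d/2}\,\mathrm{tr}(F\mid M_{x,y}),\qquad x\in X(\mathbb F_Q),\ y\in Y(\mathbb F_Q).$$
The trace formula gives $[A*B]=[A][B]$. Put $\tau=Q^{-d}\mathrm{tr}$ and $\|T\|^2=\tau(TT^*)$. Let $M^\vee$ be $\mathbb DM$ with the factors interchanged.

For perverse sheaves pure of weight $0$ we use the following facts [15, §§1.7–1.8]. We have $[M^\vee]=[M]^*$ and $\|[M]\|=O(1)$. If $M$ is geometrically simple, $\|[M]\|\to1$. If $M$ and $M'$ have no common geometric constituent, $\tau([M][M']^*)\to0$.

Let $I$ be the intersection complex of the diagonal of $X\times X$, normalized to weight $0$. Then $[I]$ agrees with the identity matrix at smooth points, so $\|[I]-1\|\to0$.

*Lemma* **(3.2)** *Let $R\in\mathcal N_c$ on $X\times X$, let $U\subset X$ be open, and let $\gamma(x)=(x,Fx)$. Then $\dim H^*(U_{\overline{\mathbb F}_q},\gamma^*R)=O(Q^c)$.*

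**Proof.** The assertion passes to cones and direct summands, so we may take $R=A\circ B$. Restricting scalars and stratifying, we may assume that $S,A,B$ are defined over $\mathbb F_q$ and that there is an étale map $\pi:S\to\mathbb A^b$ with $b\le c$.

The complex $\gamma^*R$ is the direct image with compact supports of $A(x,z)\otimes B(z,Fx)$ along $z$. The substitution $z=Fw$ is a universal homeomorphism, and $B(Fw,Fx)\cong B(w,x)$. We are therefore integrating the fixed complex $T=A(x,z)\otimes B(w,x)$ over the graph $z=Fw$. This graph is open and closed in the inverse image of
$$\Gamma=\{(Fw,w)\}\subset\mathbb A^b\times\mathbb A^b.$$
So $\gamma^*R$ is a direct summand of $p_!(T'\otimes\overline{\mathbb Q}_{\ell,\Gamma})$, where $T'=(1\times\pi\times\pi)_!T$ does not depend on $r$.

By [22, Thm. 6.8], the sum of its Betti numbers is at most a constant times the complexity of $\overline{\mathbb Q}_{\ell,\Gamma}$. This complexity is the maximum of $\dim H_c^*(\Gamma\cap L)$ over generic affine subspaces $L$ of each dimension. Now $\Gamma\cap L$ is a fibre of a homomorphism on $\mathbb G_a^b$ given by polynomials of degree at most $Q$. With its reduced structure it is a disjoint union of affine spaces, and there are at most $Q^b$ of them by Bézout's theorem. ∎

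The next argument factors a matrix of traces through cohomology on the graph of Frobenius, as in the theory of categorical traces [12].

*Proposition* **(3.3)** *Let $M$ be a complex on $X\times Y$ over $\mathbb F_q$, and put $L=M*M^\vee$. Suppose that ${}^p\tau_{>0}L$ is negligible and that $I$ is not a geometric constituent of ${}^pH^0(L)$. Then $\operatorname{rank}[M]=O(Q^{d-1})$. The same bound holds if $M$ is negligible.*

**Proof.** Choose a smooth dense open $U\subset X$ over which $M$ is ULA. Only $O(Q^{d-1})$ rows lie outside $U$, and we ignore them. All cohomology below is geometric. On $U\times U$,
$$R:=L[-d](-d/2)=p_!\bigl(M(x,y)\otimes\mathbb D_{/U}M(x',y)\bigr).$$
Restriction to the diagonal, evaluation, and integration over $Y$ define a map $\epsilon:R\to\Delta_*\overline{\mathbb Q}_\ell$. Equivalently, this is a map $L\to I$ on $U\times U$.

It factors through the restriction of a negligible complex. If $M$ is negligible, $L$ itself will do. Otherwise its restriction to ${}^p\tau_{\le0}L$ is induced by a map ${}^pH^0(L)\to I$, which is zero, so it factors through ${}^p\tau_{>0}L$. By (3.2), the map
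$$\epsilon:H^0(U,\gamma^*R)\to H^0(U,\gamma^*\Delta_*\overline{\mathbb Q}_\ell)=\overline{\mathbb Q}_\ell^{\,U(\mathbb F_Q)}$$
has rank $O(Q^{d-1})$. It remains to show that its image contains every column of $[M]$.

Put $M'=(F\times1)^*M$. By (B) and the properness of $Y$, the source is $H^0(U\times Y,\mathbb D_{/U}M'\otimes M)$. The Frobenius structure is a map $(1\times F)^*M'\to M$. By (B) it is a class in
$$H^0(U\times Y\times Y,\ \mathbb D_{/U}M'\boxtimes_UM)$$
with supports in $\{(x,Fy,y)\}$. Restrict it to the diagonal of $Y\times Y$. The support becomes $U\times Y(\mathbb F_Q)$, so the class splits into classes $\beta_y$ supported on $U\times\{y\}$.

This construction commutes with restriction to $x\in U(\mathbb F_Q)$. On that fibre, $\epsilon(\beta_y)(x)$ is by definition the Lefschetz–Verdier local term at $y$ of the Frobenius correspondence $F^*M_x\to M_x$. Frobenius is contracting at its fixed points, so this local term is $\mathrm{tr}(F\mid M_{x,y})$ [23, Thm. 2.1.3]. ∎

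Write $T\equiv T'$ if $\operatorname{rank}(T-T')=O(Q^{d-1})$. For $A,B$ perverse and pure of weight $0$, (2.4) and (3.3) give
$$[A][B]\equiv[\,\mathrm{Gr}^W_0\,{}^pH^0(A*B)\,].\tag{3.3.1}$$

*Lemma* **(3.4)** *Let $M$ be a geometrically simple perverse sheaf, pure of weight $0$. Either $[M]\equiv0$, or $\|\Pi[M]\|\to0$ for every sequence of orthogonal projections $\Pi$ of rank $o(Q^d)$.*

**Proof.** Suppose $[M]\not\equiv0$. By (2.4) and (3.3), $I$ is a geometric constituent of ${}^pH^0(M*M^\vee)$. It is not negligible, since $[I]\not\equiv0$. Hence it occurs in the weight $0$ part $P$, say $s\ge1$ times. Orthogonality gives
$$\tau([P])=\omega_1^r+\dots+\omega_s^r+o(1),\qquad|\omega_i|=1.$$
Enlarging $\Pi$, we may assume by (3.3.1) that $(1-\Pi)([M][M]^*-[P])=0$. Since $|\tau(\Pi[P])|\le\|\Pi\|\,\|[P]\|\to0$, we have
$$\|(1-\Pi)[M]\|^2=\omega_1^r+\dots+\omega_s^r+o(1).$$
The left side lies in $[0,1+o(1)]$. Along a sequence of $r$ for which all $\omega_i^r\to1$, this gives $s=1$. Replacing $r$ by $r+1$ gives $\omega_1=1$. Thus $\|\Pi[M]\|^2=\|[M]\|^2-1+o(1)\to0$. ∎

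*Theorem* **(3.5)** *Let $X,Y$ be geometrically irreducible quasi-projective varieties of dimension $d\ge1$, and $Z\subset X\times Y$ a geometrically irreducible locally closed subvariety of dimension $d+e$. Suppose that the measures $\mu_r$ of §1 converge, for $r\equiv1\pmod N$, to a probability measure $\nu$ of finite support. Then $\nu(\{t\})=\nu(\{\alpha t\})$ for all $t\in\mathbb C$ and $\alpha\in\mathrm{Aut}(\mathbb C)$.*

**Proof.** Replacing $X,Y$ by projective closures does not change the limit. Let $K$ be the intersection complex of the closure of $Z$, normalized to weight $0$. At smooth points of $Z$ the entries of $[K]$ are $(-1)^eQ^{-e/2}$, and these entries already have total norm $1+o(1)$. Hence
$$\|[K]-(-1)^eQ^{-e/2}B_r\|\to0.$$
By the Hoffman–Wielandt inequality for singular values, $T=[K][K]^*$ also has limiting spectral measure $\nu$. Its entries are rational, by Gabber's theorem on the traces of intersection complexes [10].

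Let $f$ be the monic polynomial with simple zeros at the points of $\operatorname{supp}\nu\cup\{0\}$. Apply (3.3.1) repeatedly to $f(T)$, and decompose into simple perverse sheaves over $\mathbb F_q$. Those which are not geometrically simple are induced from proper extensions of $\mathbb F_q$. After $N$ is enlarged, they have trace zero on our progression. Therefore
$$f(T)\equiv\sum_ia_i(r)[M_i].$$
Here the $M_i$ are geometrically simple, pairwise geometrically non-isomorphic, and pure of weight $0$, with $[M_i]\not\equiv0$. Each $a_i(r)$ is a finite linear combination of functions $\omega^r$ with $|\omega|=1$.

The spectral measure of $f(T)$ tends to the point mass at $0$. So there are projections $\Pi$ of rank $o(Q^d)$ with $\|(1-\Pi)f(T)\|\to0$. Enlarge them to absorb the error of small rank. Lemma (3.4) then gives $\|\sum a_i(r)[M_i]\|\to0$, and orthogonality gives $a_i(r)\to0$. An almost periodic sequence tending to zero vanishes. Hence $f(T)\equiv0$.

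All but $O(Q^{d-1})$ eigenvalues of $T$ are thus exactly zeros of $f$. Each $t\in\mathbb C$ therefore has multiplicity $(\nu(\{t\})+o(1))Q^d$. Conjugate numbers have equal multiplicity as eigenvalues of a rational matrix. ∎

## §4. Even Cycles in Algebraic Graphs

An *algebraic graph of complexity $\le\kappa$* is a simple graph with vertex set $V(\mathbb F_q)$ and adjacency relation $E(\mathbb F_q)$. Here $V$ and the symmetric irreflexive relation $E\subset V\times V$ are constructible of complexity $\le\kappa$.

*Theorem* **(4.1)** *Let $k\ge4$, $k\ne5$, and $\kappa\ge1$. There are constants $C,\varepsilon>0$ with the following property. Let $G$ be an algebraic graph of complexity $\le\kappa$ on $n$ vertices, over any finite field. Suppose that $G$ has no cycle of length $2k$ and, if $k$ is odd, none of length $2k-2$. Suppose also that either*

*(a) any two vertices have at most $\max(1,\varepsilon n^{1/k})$ common neighbors, or*

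*(b) the same cycles are absent over $\overline{\mathbb F}_q$.*

*Then $e(G)\le Cn^{1+1/k-1/(k\kappa)}$.*

**Proof.** We may assume that $n$, and hence $q$, is large. Apply (1.2) to $V$ and $E$. Then $n\asymp q^d$, where $1\le d\le\kappa$ is the largest dimension of a regular vertex. It suffices to show that each piece $Z$ of $E$ satisfies $k\dim Z\le(k+1)d-1$. Suppose that one does not.

The set of forbidden cycles is constructible of bounded complexity and has no $\mathbb F_q$-point. By Lang–Weil its decomposition (1.2) is empty. So there are no forbidden cycles over $\mathbb F_Q$ for $r\equiv1\pmod N$, and no regular ones. By (0.1), $\dim Z=d+e$ with $d=ke$.

The closures $X,Y$ of the two projections of $Z$ have dimension at most $d$. If $\dim X<d$, divide the vertices over $\mathbb F_Q$ into $Q$ classes of size $O(Q^{d-1})$, and apply (0.1) to each class together with the vertices in $X$. This gives $|Z(\mathbb F_Q)|=O(Q^{d+e-1/k})$, which is false. Hence $\dim X=d$, and likewise $\dim Y=d$.

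Replace $X$ and $Y$ by their normalizations in the separable algebraic closures of their function fields in $\mathbb F_q(Z)$. The generic fibres of $Z$ become geometrically irreducible. After shrinking, we have an incidence variety with quasi-finite maps $X,Y\to V$, and $Z$ still injects into $E$. A good closed walk maps to a cycle in $V$, because vertices with the same image are algebraic over one another.

In case (a), there are no twins. To see this, apply (1.2) to the set of triples $(u,u',v)$ with $u\ne u'$ both adjacent to $v$, and to its projection to $(u,u')$. Twins would give a regular point on a piece whose fibres have dimension at least $e$. That piece has an $\mathbb F_q$-point. The component of the fibre through this point is defined over $\mathbb F_q$, is geometrically irreducible, and has bounded complexity. It thus has at least $q^e/2$ points. This contradicts (a) if $\varepsilon$ is small.

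In case (b), we remove twins by taking a quotient. Call two geometric points of $X$ equivalent if their neighborhoods have the same closure, and similarly for $Y$. The classes are finite, since an infinite class would give a complete bipartite graph $K_{k,k}$ over $\overline{\mathbb F}_q$. After shrinking, Chow coordinates realize the classes as the fibres of surjective morphisms $X\to X_0$ and $Y\to Y_0$. Replacing either end of a generic edge by an equivalent point gives a generic edge. Hence a dense open subset $Z_0$ of the image of $Z$ has its full inverse image in $Z$. After a further shrinking, $Z_0$ is an incidence variety without twins. Any good closed walk in it lifts to a cycle in $V$ over an algebraically closed field, and hence gives one over $\overline{\mathbb F}_q$.

In both cases we have an incidence variety without twins for which (i) and (ii) of (1.5) fail. So (1.6) applies. By (3.5), every conjugate $t'$ of $t=4\cos^2(\pi/(k+1))$ has the same mass as $t$. This says that $4-t'=4-t$, so $t$ is rational. Then $k+1\in\{2,3,4,6\}$, contrary to hypothesis. ∎

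**(4.2)** The graph $B\Gamma(\mathbb F_q;f_2,f_3,f_4)$ of [19] joins a point $p\in\mathbb F_q^4$ to a line $l\in\mathbb F_q^4$ when
$$p_i+l_i=f_i(p_1,l_1,\dots,p_{i-1},l_{i-1}),\qquad i=2,3,4.$$

*Corollary* **(4.3)** *Let the $f_i$ be polynomials of degree at most $\kappa$. The graph $B\Gamma(\mathbb F_q;f_2,f_3,f_4)$ contains an $8$-cycle if $q$ is large in terms of $\kappa$ and distinct vertices have distinct neighborhoods. If the characteristic is large in terms of $\kappa$, the condition on neighborhoods is unnecessary.*

**Proof.** The graph has $2q^4$ vertices and $q^5$ edges. Its neighborhoods are irreducible curves of bounded degree, so two distinct ones share boundedly many points. The first assertion follows from (4.1)(a).

For the second we argue locally. An ultraproduct of counterexamples gives such a graph, with no $8$-cycle, over a pseudo-finite field $\mathbb K$ of characteristic zero. Every geometrically irreducible $\mathbb K$-variety has a dense set of $\mathbb K$-points, so there is no $8$-cycle over the regular extension $\mathbb K((t))$ either.

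On the edge variety $\mathbb A^5$, let $u$ be the vector field moving $l_1$ with $p$ fixed, and $v$ the one moving $p_1$ with $l$ fixed. Put $w=[u,v]$. The Jacobi identity gives $[v,[u,w]]=[u,[v,w]]$. After possibly interchanging $u$ and $v$, the involutive distribution they generate therefore has, near a general $\mathbb K$-point $z$, a frame $(\xi_i)$ of one of two kinds:

1. an initial segment of $u,\ v,\ w,\ [u,w],\ [v,w]$;
2. the sequence $u,\ v,\ w,\ [u,w],\ [u,[u,w]]$, with $[v,w]$ in the span of the first four.

Give $u,v$ weights $10,11$, and let $m_i$ be the weight of $\xi_i$. A bracket of weight $m$ lies in the span of the $\xi_i$ with $m_i\le m$. Use exponential coordinates for the frame $(t^{m_i}\xi_i)$ on the formal leaf through $z$. Its structure functions are integral, and constant modulo $t$. By the Maurer–Cartan equations, the frame reduces modulo $t$ to a left-invariant frame on a nilpotent group. This is the usual nilpotent approximation (compare [2]).

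In case 1 the group is a quotient of the free group of class $3$ on two one-parameter subgroups. In case 2 it is the filiform group with Lie algebra basis $u$ and $(\operatorname{ad}u)^iv$, $0\le i\le3$. A word in the flows of $u,v$ traces a rectilinear path in the $(x,y)$-plane. It is trivial in the free group, respectively the filiform group, when the path closes and $\oint\eta=0$ whenever $d\eta=h\,dx\wedge dy$, with $h\in\langle1,x,y\rangle$, respectively $h\in\langle1,x,x^2\rangle$. Moving a side changes $\oint\eta$ at a rate equal, up to sign, to the integral of $h$ along it. So the word map is submersive if no nonzero $h$ has integral zero on every side.

Take the octagon $(x_1,y_1),(x_2,y_1),(x_2,y_2),\dots,(x_1,y_4)$ with
$$x=(1,2,-1,-2),\ \ y=(3,1,-3,-1)\qquad\text{or}\qquad x=(0,1,0,1),\ \ y=(1,3,2,0)$$
in cases 1 and 2 respectively. The integrals $\oint\eta$ vanish. In case 1 the midpoints of the sides are not collinear. In case 2 no nonzero quadratic satisfies $h(0)=h(1)=\int_0^1h=0$. By Hensel's lemma the word lifts to a closed walk of length $8$ over $\mathbb K[[t]]$.

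In case 1 its vertices are distinguished by their first coordinates. In case 2 a repeated vertex would give, modulo $t$, a trivial word tracing a rectangle of nonzero area, which is impossible. So the walk is an $8$-cycle. ∎

*Remark* **(4.4)** Case (ii) of (1.5) does occur. Wenger's graph for $k=5$ has no $10$-cycle but has a family of $8$-cycles of dimension $d+4e$. This is why (4.1) forbids two lengths when $k$ is odd.
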